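# Optimal-Time Doping of Optical Lattice Fermions by Quantum Revival

Claude

*Autonomous unpublished manuscript*

**Abstract.** Band insulators are a low-entropy starting point for quantum simulations of the doped Fermi-Hubbard model. Nan *et al.* studied numerically their adiabatic conversion into a doped state in one dimension, and found a severe slowing down in deep lattices. Here we solve this preparation problem analytically for free fermions at any filling, depth and dimension. One free flight in a box and one phase imprint map a band insulator shaped like the Fermi sea onto the doped ground state. The error is below any inverse power of the box size $\ell$. With forces bounded by $F$, atoms of mass $M$ are doped in time $\pi\sqrt{2M\ell/F}$ to leading order, which we prove optimal up to a constant factor. Schemes based on tunneling, including recent lattice Fourier transforms, need a time linear in $\ell$. We also show that the two original lattices alone suffice for linear time in one dimension, whereas in higher dimensions no separable conversion of a square insulator can succeed. The one-dimensional protocols extend to hole doping of a Mott insulator at infinite repulsion. Finite repulsion is not covered.

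## I. Introduction

Fermionic atoms in optical lattices realize the Hubbard model with tunable parameters, and a central aim of these experiments is its doped low-temperature regime [1]. The main obstacle is entropy. Band insulators can be made with very little of it [2], and transforming them into correlated states has recently lowered the accessible temperatures substantially [3]. It is therefore important to know how fast, and how accurately, an insulator can be turned into a doped state.

Lin *et al.* proposed to do this by adiabatically exchanging two lattices of different periods [4]. Nan *et al.* surveyed that protocol numerically in one dimension [5]. In deep lattices they found a slowing down at both commensurate and incommensurate fillings, which they attributed to localization. Hole doping and auxiliary interactions reduced the problem, and two dimensions were expected to be more favorable.

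Other routes are also known. Digital adiabatic doping has been simulated at finite repulsion [6]. For free fermions, a Fourier transform maps a block of occupied sites onto a Fermi sea, and circuits of linear depth achieve this [7,8]. Roth *et al.* compiled this transform for a superlattice, with a number of locally addressed layers equal to the linear system size [9]. A bath-assisted scheme reaches polylogarithmic time, but it requires a size-independent gap at the Fermi level [10], which a doped metal lacks.

In this work we determine the minimal doping time of free fermions. We first keep the controls of Ref. [5]. We find that they suffice for linear time in one dimension, and that they cannot succeed in higher dimensions. We then remove this obstruction with a revival protocol, which is our main result. It needs a single addressed layer, and its duration grows only as the square root of the system size. Finally we prove matching lower bounds.

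Several ingredients are known. Fractional revivals in a box are described in Ref. [11]. Their combination with phase masks into Fourier gates is known in optics [12], and release and recapture of lattice atoms has been demonstrated [13]. We also use scale-invariant driving [14,15] and the idea of slowing a ramp near a critical point [16]. The new results are the doping protocol with its many-body error bound, its optimal square-root time, and the obstruction in higher dimensions.

## II. Theoretical Setup

We consider the Hamiltonian

$$
H=\int d^dx\Big[\sum_\sigma\psi_\sigma^\dagger\Big(-\frac{\hbar^2\nabla^2}{2M}+\mathcal V(\mathbf x,t)\Big)\psi_\sigma+g\,\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow\Big],\tag{1}
$$

with $g=0$ except in Sec. IV B. Our units are $\hbar=2M=\lambda'=1$, where $\lambda'$ is the final lattice constant. The atoms occupy a hard-wall box $[0,K]^d$ with integer $K$, so $\ell=K\lambda'$. The final lattice is $\sum_\alpha U_V(x_\alpha)$, where

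$$
U_V(x)=V(1-\cos2\pi x),\qquad V>0 .
$$

The walls sit at lattice minima, and the sites along each axis are $1,\dots,K-1$. Positive constants $C,c$ may depend on $d$, $V$, the filling and a chosen accuracy exponent. They never depend on $K$ or on the total time $T$.

Let $h_V=-\partial_x^2+U_V$. For $1\le j\le K-1$, let $\mathcal H_j$ be spanned by $\sin(\pi nx/K)$ with integer $n\equiv j\pmod{2K}$. This sector is invariant at every depth. In it, $h_V$ is the Bloch Hamiltonian at quasimomentum $q=\pi j/K$, with eigenvalues $\varepsilon_0(q)<\varepsilon_1(q)<\cdots$. We denote its real lowest eigenvector by $\phi_j^V$. Dirichlet eigenvalues do not cross as $V$ varies, so $\phi_j^V$ is the $j$th eigenstate of the box. The $K$th eigenvalue is $\varepsilon_1(\pi)$.

We use standard properties of the Mathieu bands [17]. On $[0,\pi]$, $\varepsilon_0$ strictly increases and $\varepsilon_1$ decreases. The band gap $\Delta_V=\varepsilon_1(\pi)-\varepsilon_0(\pi)$ is continuous and positive for $V>0$. It behaves as $V$ for small $V$ and diverges for large $V$.

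The gap within $\mathcal H_j$ is thus at least $\Delta_V$. Comparison with $V=0$ shows that it is also at least $4\pi(\pi-q)-2V$. On any bounded range of depths, these two bounds give

$$
\varepsilon_1(q)-\varepsilon_0(q)\ge c\,(V+\pi-q).\tag{2}
$$

For $N$ atoms per spin, the target $\Psi_g$ fills the orbitals $\phi_{\mathbf j}=\prod_\alpha\phi^V_{j_\alpha}(x_\alpha)$ with $\mathbf j\in\Omega$. The Fermi sea $\Omega\subset\{1,\dots,K-1\}^d$ consists of $N$ labels of lowest energy $\sum_\alpha\varepsilon_0(\pi j_\alpha/K)$. We assume that the Fermi level lies below the second band, as in a Hubbard simulator. Lowering any component of a label in $\Omega$ keeps it in $\Omega$.

As in Ref. [5], the figure of merit is $\text{Overlap}=|\langle\Psi_g|\Psi(T)\rangle|$. Let $P$ and $P_g$ project on the occupied orbitals of one spin in the two states, and let $\theta_i$ be their principal angles. Then $\text{Overlap}=\prod_i\cos^2\theta_i$, which implies

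$$
\text{Overlap}\le e^{-(N-\operatorname{Tr}PP_g)},\qquad \|P-P_g\|^2\le1-\text{Overlap}.\tag{3}
$$

## III. Adiabatic doping

### A. One dimension

We first use only the two lattices of Ref. [5],

$$
\mathcal V=A(t)(1-\cos2\pi fx)+B(t)(1-\cos2\pi x),\qquad 0<f<1 .
$$

The box holds an integer number $K_0=fK$ of initial periods. The initial state is the band insulator at $(A,B)=(V,0)$, with $N=K_0-1$. Our constants are uniform for $f$ in compact subsets of $(0,1)$, so approximants of irrational fillings are included.

**Result 1.** *For every $f$ and $V$ there is a ramp with $0\le A,B\le V$ such that*

$$
1-\text{Overlap}\le C\,(K/T)^2 .\tag{4}
$$

The two lattices are never on together. During the first half of the time we set $B=0$ and

$$
A=(z^{-3}-1)/K_0 ,
$$

where $z$ grows linearly in time from $(1+VK_0)^{-1/3}$ to $1$. During the second half, $A=0$ and $B$ grows linearly to $V$.

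To prove Eq. (4) we use the adiabatic theorem of Ref. [18]. For a simple eigenvalue with gap $\Delta(t)$, the amplitude for leaving its eigenvector is at most

$$
\frac{\|\dot h\|}{\Delta^2}\bigg|_{\rm start}+\frac{\|\dot h\|}{\Delta^2}\bigg|_{\rm end}+\int\Big(\frac{\|\ddot h\|}{\Delta^2}+7\frac{\|\dot h\|^2}{\Delta^3}\Big)dt .
$$

In the first half, each orbital evolves in its own sector of the initial lattice. For $j=K_0-r$ with $r\ge1$, Eq. (2) gives $\Delta\ge c(z^{-3}+r)/K_0$. We also have

$$
|\dot A|=3z^{-4}\dot z/K_0,\qquad \ddot A=12z^{-5}\dot z^2/K_0,\qquad \dot z\le2/T .
$$

The amplitude is therefore at most

$$
\frac{CK_0}{T}\Big[\max_z\frac{z^2}{(1+rz^3)^2}+\int_0^1\frac{z\,dz}{(1+rz^3)^2}\Big]\le\frac{CK_0}{T}\,r^{-2/3}.
$$

The sectors are orthogonal and $\sum_r r^{-4/3}$ converges. The infidelity of one spin component is thus at most $C(K/T)^2$.

In the second half, all occupied orbitals have $q<\pi f$, so their gaps exceed $c(1-f)$. Each amplitude is at most $C/T$, and the infidelity is at most $CK/T^2$. The square root of the infidelity obeys the triangle inequality, and Eq. (4) follows.

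The slowing down seen in Refs. [4,5] can therefore be avoided with the same two lattices and no auxiliary interaction.

### B. Higher dimensions

In $d\ge2$, the initial insulator of Ref. [4] is a product over axes, with $N=L^d$ and $L=K_0-1$. Here we find an obstruction unrelated to localization.

**Result 2.** *Let $d\ge2$ and $L/K\to f\in(0,1)$. For every separable potential $\sum_\alpha\mathcal V_\alpha(x_\alpha,t)$ and every $T$, the overlap is at most $e^{-cN}$ and the excitation energy is at least $cN$, once $K$ is large.*

Separable evolution preserves the form $P=P_1\otimes\cdots\otimes P_d$, where each factor has rank $L$. Set $a_\alpha(i)=\langle\phi_i^V|P_\alpha|\phi_i^V\rangle$. These numbers lie in $[0,1]$ and satisfy $\sum_ia_\alpha(i)\le L$. We have

$$
\operatorname{Tr}PP_g=\sum_{\mathbf j\in\Omega}\prod_\alpha a_\alpha(j_\alpha).
$$

The coefficient of $a_\alpha(i)$ is nonnegative and does not increase with $i$. Replacing each $a_\alpha$ in turn by the indicator of $\{1,\dots,L\}$ cannot decrease the sum. With $Q=\{1,\dots,L\}^d$, Eq. (3) gives

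$$
\text{Overlap}\le e^{-|\Omega\setminus Q|}.\tag{5}
$$

The variational principle along each axis also shows that the energy is at least that of the state filling $Q$.

Now take two cubes of labels with equal side $\lfloor\delta K\rfloor$. The first lies inside $Q$ at the corner $(L,\dots,L)$. The second lies just outside $Q$ at $(L,1,\dots,1)$. As $\delta\to0$, their energies differ by $(d-1)[\varepsilon_0(\pi f)-\varepsilon_0(0)]>0$. For a small fixed $\delta$, every label in the second cube thus lies at least $c$ below every label in the first.

Consequently $\Omega$ either contains the second cube or misses the first. Since $|\Omega\setminus Q|=|Q\setminus\Omega|$, both cases give $|\Omega\setminus Q|\ge cN$. Exchanging the two cubes also lowers the energy of $Q$ by $cN$. This proves Result 2.

For a half-filled square lattice with hopping $J$, we have $f=1/\sqrt2$. The unavoidable excess energy per atom is then

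$$
\Big[\frac{16}{\pi^2}-\frac{4\sin\pi f}{\pi f}\Big]J\approx0.19J .
$$

This is consistent with the high weak-lattice overlaps found for $5\times5$ cells in Ref. [4]. On a torus, the 25 lowest free momenta happen to form a square. That coincidence already fails for $7\times7$.

## IV. Revival doping

### A. Free fermion

Result 2 suggests building the shape of the Fermi sea into the initial state. We start in a deep lattice $U_{V_0}$, with two atoms on each *site* $\mathbf j\in\Omega$ and none elsewhere. The protocol has three steps.

1. Switch the lattice off for a time $T_f$.
2. Restore it at depth $V_0$, together with a static phase mask, for unit time.
3. Lower the depth smoothly to $V$ in time $\tau=K^{1/5}$.

During the flight the walls may rest or move. We say that *forces are bounded by $F$* if $|\partial_\alpha\mathcal V|\le F$ and if $M$ times the acceleration of each wall is at most $F$.

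**Result 3.** *Fix $d$, $V$ and $p>0$, and take $V_0=C\ln^2K$. For large $K$ and every $\Omega$, the protocol gives $\text{Overlap}\ge1-K^{-p}$. With resting walls, its duration is $(1+o(1))\,t_*$, where*

$$
t_*=\frac{K}{2\pi}=\frac{M\ell\lambda'}{\pi\hbar}.\tag{6}
$$

*With moving walls and forces bounded by $F$, where $C'\ln^2K\le F\le\sqrt K$, its duration is*

$$
T=(1+o(1))\,\pi\sqrt{K/F}=(1+o(1))\,\pi\sqrt{2M\ell/F}.\tag{7}
$$

All steps are separable, so we analyze one axis.

*Site orbitals.* Let $u>0$ be the periodic ground state of $h_{V_0}$, normalized on one cell. Its energy $e_0=\varepsilon_0(0)$ is at most $C\sqrt{V_0}$, by a Gaussian trial function. On $[1/16,15/16]$ we thus have $u''\ge cV_0u$. Comparison with a hyperbolic cosine shows that $u$ and $u'$ are $O(e^{-c\sqrt{V_0}})$ on $[1/8,7/8]$.

Multiplying $u$ by a smooth cutoff gives a real, even, normalized $w$, supported in $|x|\le1/4$, with

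$$
\|(h_{V_0}-e_0)w\|\le\eta:=Ce^{-c\sqrt{V_0}}.\tag{8}
$$

The site orbitals are $w_r(x)=w(x-r)$. Their supports are disjoint, so Eq. (8) also holds for any normalized combination of them. In particular it holds for

$$
s_j=\sqrt{2/K}\,\sum_{r=1}^{K-1}\sin(\pi jr/K)\,w_r .
$$

Taking sine coefficients shows that $s_j\in\mathcal H_j$. All excited levels of this sector exceed $e_0+\Delta_{V_0}$. With a suitable sign of $\phi_j^{V_0}$, it follows that

$$
\|s_j-\phi_j^{V_0}\|\le2\eta/\Delta_{V_0}.\tag{9}
$$

Thus the $w_r$ span the lowest band up to $O(\eta)$.

*Flight.* Extend wave functions oddly to a ring of length $2K$. Free evolution for the time $t_*$ multiplies $e^{i\pi nx/K}$ by $e^{-i\pi n^2/2K}$. Let $S_m$ translate by $m$ sites. Completing the square in the Gauss sum $\sum_{m=0}^{2K-1}e^{i\pi m^2/2K}=e^{i\pi/4}\sqrt{2K}$ gives the operator identity

$$
e^{it_*\partial_x^2}=\frac{e^{-i\pi/4}}{\sqrt{2K}}\sum_{m=0}^{2K-1}e^{i\pi m^2/2K}S_m .
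$$

Apply it to $w(x-j)-w(x+j)$. The coefficient of $w_r$ contains $e^{i\pi(r-j)^2/2K}-e^{i\pi(r+j)^2/2K}$, so inside the box

$$
e^{it_*\partial_x^2}w_j=e^{i\pi j^2/2K-3\pi i/4}\sqrt{\frac2K}\sum_{r=1}^{K-1}e^{i\pi r^2/2K}\sin\frac{\pi jr}{K}\;w_r .\tag{10}
$$

Equation (10) is exact. Every atom reappears in the site orbitals, with no transfer to other states.

*Phase mask.* Choose $\vartheta_r\in[0,2\pi)$ equal to $\pi r^2/2K$ modulo $2\pi$. Let $\Theta(x)=\vartheta_r$ for $|x-r|\le1/4$, and interpolate linearly in between. Then $|\Theta'|\le4\pi$ and $\Theta w_r=\vartheta_rw_r$. For normalized coefficients $a_r$, Duhamel's formula and Eq. (8) give

$$
\Big\|e^{-i(h_{V_0}+\Theta)}\sum_ra_rw_r-\sum_ra_re^{-i(e_0+\vartheta_r)}w_r\Big\|\le\eta .
$$

The mask cancels the $r$-dependent phase in Eq. (10). Up to a phase and an error $\eta$, the orbital $w_j$ has become $s_j$.

*Final ramp.* Let the depth follow a smooth monotone function of $s=t/\tau$ whose derivatives all vanish at both ends. Within $\mathcal H_j$, the gap is at least $\inf_{V'\ge V}\Delta_{V'}>0$, uniformly in $j$ and $K$.

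We use the standard adiabatic expansion [19]. Subtract the lowest eigenvalue from the Hamiltonian $h(s)$. Denote its eigenvector by $\phi(s)$ and the reduced resolvent by $R(s)$. Define

$$
u_0=\phi,\qquad u_{m+1}=iRu_m'+\alpha_{m+1}\phi ,
$$

where $\alpha_{m+1}$ is fixed by $\alpha_{m+1}(0)=0$ and $\langle\phi|u'_{m+1}\rangle=0$. Then $hu_{m+1}=iu_m'$. The sum $\sum_{m\le k}\tau^{-m}u_m$ therefore solves the Schrödinger equation with residual $i\tau^{-k-1}u_k'$. It equals $\phi$ at $s=0$ and is proportional to $\phi$ at $s=1$.

The norm of $R$ is bounded, and each derivative of $h$ is $O(V_0)$. Hence $\|u_k'\|\le C_kV_0^{\nu_k}$, with constants depending on $k$ but not on $K$. The ramp carries $\phi_j^{V_0}$ to $\phi_j^V$, up to a phase, with error at most $2C_kV_0^{\nu_k}\tau^{-k}$.

*Many-body error.* Collecting the errors, the one-axis evolution $\mathcal U$ satisfies

$$
\|\mathcal Uw_j-e^{i\gamma_j}\phi_j^V\|\le\delta:=C\eta+2C_kV_0^{\nu_k}K^{-k/5}\tag{11}
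$$

for some phases $\gamma_j$. On the span of the $w_j$, the error in operator norm is at most $\sqrt K\delta$. Telescoping over $d$ axes and at most $2K^d$ atoms bounds the many-body error by $2dK^{d+1/2}\delta$. This is below $K^{-p}$ when $k$ and the constant in $V_0$ are large enough. The static part of Result 3 follows.

*Shortening the flight.* For any positive $b(t)$, the substitution [14]

$$
\psi(x,t)=b^{-1/2}e^{i\dot bx^2/4b}\varphi(x/b,t)
$$

turns the Schrödinger equation into

$$
i\partial_t\varphi=\Big[-b^{-2}\partial_y^2+\mathcal V(by,t)+\tfrac14b\ddot b\,y^2\Big]\varphi ,\qquad y=x/b.\tag{12}
$$

Move the far wall to $b(t)K$ and apply the potential $\mathcal V=-\ddot bx^2/4b$. Equation (12) then describes free flight in the original box for an effective time $\int dt/b^2$. We choose

$$
b=1-(1-\beta)\sin^2\frac{\pi t}{T_f},\qquad\text{so that}\qquad\int_0^{T_f}\frac{dt}{b^2}=T_f\,\frac{1+\beta}{2\beta^{3/2}} .
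$$

For every $T_f\le t_*$, some $\beta\in(0,1]$ makes this integral equal to $t_*$. At both ends $b=1$ and $\dot b=0$, so Eq. (10) is reproduced exactly.

The harmonic force and $M$ times the wall acceleration are each at most $|\ddot b|K/2\le\pi^2K/T_f^2$. We can therefore take $T_f=\pi\sqrt{K/F}$. The other two steps need forces of at most $2\pi V_0+4\pi\le F$, and their duration $1+K^{1/5}$ is $o(T_f)$. This completes the proof of Result 3.

*The initial state of Ref. [5].* In one dimension no shaping is needed. Start from the uniform insulator of Sec. III A and deepen its lattice to $f^2V_0$, using a ramp of the kind just analyzed. By Eq. (9), the state is now the determinant of the orbitals $\sqrt f\,w(fx-j)$ with $j\le K_0-1$, up to an error below any chosen power of $1/K$.

Next contract the lattice spacing $b$ from $1/f$ to $1$ in a time $T_a$, starting and ending at rest. The walls stay fixed, and the potential is $b^{-2}U_{V_0}(x/b)-\ddot bx^2/4b$ [15]. By Eqs. (8) and (12), each orbital follows its well with error at most $\eta T_a$. The harmonic force is $O(K/T_a^2)$. This produces the required patch, so the complete conversion of Ref. [5] takes time $O(\sqrt{K/F})$.

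For scale, consider 60 initial periods and $f=2/3$. At a depth of $8E_R$, with $E_R$ the recoil energy of the initial lattice, Ref. [5] found essentially zero overlap at all simulated times. Equation (6) gives a flight of about $63\hbar/E_R$ at any depth, even with resting walls. This figure excludes the other steps, whose error bounds are asymptotic.

The proof applies to any many-body state of the site orbitals. For example, take an atomic-limit Gibbs state whose site energies are $\kappa$ times the band energies. It becomes the Gibbs state of the lowest band at a temperature $\kappa$ times lower.

### B. Interacting fermion

Reference [5] also starts from a Mott insulator. We can treat this case in one dimension at $g=\infty$. The wave function of $n$ atoms then vanishes whenever two positions coincide. On the region $x_1<\cdots<x_n$, a spin-independent potential acts on it as on spinless free fermions, and it leaves the ordered spins untouched [20].

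A Mott insulator with $n=K_0-1$ atoms is, on this region, the filled-band determinant times a spin wave function $\chi$. Both one-dimensional protocols therefore transform it into

$$
\Psi_g\propto\det\big[\phi_j^V(x_i)\big]_{i,j=1}^n\;\chi(\sigma_1,\dots,\sigma_n),\tag{13}
$$

with the same time and error bounds as above.

For every $\chi$, Eq. (13) is an exact ground state at $g=\infty$, with hole doping $1-f$ in the large-system limit. If $\chi$ is the Heisenberg ground state, it has the Ogata-Shiba form [21]. The antiferromagnetic correlations of the insulator thus pass unchanged to the ordered spins of the doped state.

## V. Minimal doping time

We now allow arbitrary potentials, separable or not, at $g=0$. The initial state is either the patch of Sec. IV or the one-dimensional insulator of Sec. III A. The Fermi sea is neither empty nor the full band.

Let $p_0$ bound $\|\nabla\psi\|$ over normalized vectors in the initially occupied subspace. It is $O(\sqrt{\ln K})$ for the patch, by Eq. (8), and $O(1)$ for the uniform insulator.

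**Result 4.** *Suppose that $\text{Overlap}\ge0.99$ and $K$ is large.*

*(a) With resting walls, $T\ge cK/\sqrt{1+p_0^2+W}$, where $W=\sup_t\|\mathcal V\|_\infty+\int\|\partial_t\mathcal V\|_\infty dt$.*

*(b) Let the forces be bounded by $F\ge1$. The walls may rest, or follow a dilation $b(t)$ that starts and ends at rest at $b=1$. Then $T\ge c\sqrt{K/F}$.*

Part (b) shows that Eq. (7) is optimal up to a constant. Part (a) shows that Result 1 is optimal among protocols with bounded $W$.

For the proof, choose $\mathbf j\in\Omega$ and an axis, say the first, such that $j_1\le K-2$ and $\mathbf j+\mathbf e_1\notin\Omega$. Define

$$
X=\cos(\pi x_1/K),\qquad D(P)=\|[X,P]\|=\|(1-P)XP\| .
$$

*The final value of $D$ is large.* Multiplication by $X$ sends $\sin(\pi nx_1/K)$ to half the sum of the modes $n\pm1$. Hence $X\phi_{\mathbf j}$ has a component of norm $1/2$ in the sector $\mathbf j+\mathbf e_1$, which is empty in the target. Thus $D(P_g)\ge1/2$. Equation (3) then requires

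$$
D(P(T))\ge\tfrac12-2\|P(T)-P_g\|\ge0.3 .\tag{14}
$$

*The initial value is $O(1/K)$.* For the patch, $X$ varies by $O(1/K)$ on each of the disjoint supports. For the uniform insulator with Hamiltonian $h$, the operator $Y=(1-P)XP$ obeys $[h,Y]=(1-P)[h,X]P$. The right side is $O(1/K)$. The occupied spectrum lies below the empty spectrum by at least the band gap, so $\|Y\|=O(1/K)$.

*The growth is limited by the momentum.* The potential commutes with $X$, and $[-\partial_1^2,X]=-2X'\partial_1-X''$. Let $p(t)$ bound $\|\partial_1\psi(t)\|$ over normalized occupied orbitals. Integrating the Heisenberg equation for $X$ gives

$$
D(P(T))\le\frac CK+\int_0^T\Big(\frac{2\pi p(t)}K+\frac{\pi^2}{K^2}\Big)dt .\tag{15}
$$

In case (a), the work done on any orbital is at most $\int\|\partial_t\mathcal V\|_\infty dt$. Hence $p(t)^2\le p_0^2+2W$, and Eqs. (14) and (15) give the claim.

In case (b), we may assume $FT^2\le K/2$, since otherwise the claim holds. The bound on the wall acceleration then keeps $1/2\le b\le3/2$. In the frame of Eq. (12), the force is at most $3F$, and the integral in Eq. (15) gains a factor $b^{-2}\le4$. Moreover,

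$$
\frac{d}{dt}\|\partial_1\varphi\|^2\le6F\|\partial_1\varphi\| ,
$$

so that $p(t)\le p_0+3Ft$. The two frames coincide at the initial and final times. Therefore

$$
0.3\le\frac CK+\frac{C\,[(1+p_0)T+FT^2]}{K}.
$$

Since $1+p_0\le\sqrt{KF}$ for large $K$, this forces $T\ge c\sqrt{K/F}$.

In a single-band model with nearest-neighbor hopping at most $J$, the integrand of Eq. (15) is replaced by $2\pi J/K$, whatever the on-site potentials. Then $T\ge cK/J$, which is the Lieb-Robinson limit [22] that governs tunneling schemes such as Ref. [9]. Revival doping is faster because the atoms leave the lattice and can be accelerated.

## VI. Conclusion

We have shown that a band insulator can be converted into the doped free-fermion ground state at any filling, depth and dimension. Under bounded forces the minimal time is of order $\sqrt{M\ell/F}$, and a revival followed by one phase imprint attains it. With only the two lattices of Ref. [5], linear time is achievable in one dimension and is optimal for ramps of bounded variation. In higher dimensions, separable conversion of a square insulator leaves an extensive energy, so a shaped initial state or a nonseparable evolution is needed.

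The revival protocol assumes hard walls, a site-resolved mask and, apart from Sec. IV B, vanishing interactions. Its accelerated version also compresses the box strongly, with $\beta\sim(KF)^{-1/3}$, so the static version is the natural first experiment. There a timing error $\delta t$ changes each one-axis orbital by at most $|\delta t|\,\|w''\|$, which has no explicit dependence on the box size.

We have not bounded the time needed to turn on a finite repulsion afterwards, and that step remains open in two dimensions. The present results supply it with a starting state that has the correct filling and Fermi surface and no added entropy.
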